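\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Uni}{\mathrm U}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title{Kirwan polytopes that are not K\"ahler and related obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

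\begin{abstract}
We show that the nonabelian convexity theorem yields strictly more polytopes in symplectic geometry than in K\"ahler geometry. For every compact simple Lie group of rank at least three, and for many other groups, we construct a Kirwan polytope that is not realized by any compact K\"ahler manifold, whatever its dimension and isotropy groups. We also compare K\"ahler structures invariant under a group with those invariant under a maximal torus. Their existence is equivalent for the transversal multiplicity free manifolds of full rank of every group of rank two, but not for Hamiltonian manifolds of complexity one.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact connected Lie group with maximal torus $T$ and positive Weyl chamber $\ft^*_+$. By F.~Kirwan's theorem \cite{Ki1}, every compact connected Hamiltonian $K$-manifold $(M,\omega,\Phi)$ determines a convex polytope $\Pc(M)=\Phi(M)\cap\ft^*_+$, its \emph{Kirwan polytope}. We say that $M$ is \emph{$K$-K\"ahler} if it has a $K$-invariant complex structure compatible with $\omega$. We call a polytope \emph{K\"ahler} if it is the Kirwan polytope of some compact connected $K$-K\"ahler manifold.

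T.~Delzant proved in \cite{De} that symplectic toric manifolds are K\"ahler. S.~Tolman \cite{To} found a torus action with isolated fixed points that is not. C.~Woodward \cite{Wo2} obtained such examples among the multiplicity free $\Uni(2)$-manifolds, and F.~Knop found multiplicity free examples independently. Continuing \cite{Wo3}, S.~Cupit-Foutou, G.~Pezzini and B.~Van Steirteghem \cite{CPS} gave a combinatorial criterion that decides whether a multiplicity free manifold is $K$-K\"ahler.

These results concern one manifold at a time. They leave open whether the polytope of a non-K\"ahler manifold can always be realized by some other manifold, of larger dimension, that is K\"ahler. For tori it can: a polytope with rational normal fan is a translate of a positive Minkowski combination of lattice polytopes, and so it comes from a product of projective spaces. Our main result, Theorem~\ref{thm:main}, is that this fails for nonabelian groups:
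\begin{quote}
\emph{If $K$ has rank at least three and one of its coroots is indivisible, then some Kirwan polytope of $K$ is not K\"ahler.}
\end{quote}
Thus the momentum image alone can exclude invariant K\"ahler structures, in all dimensions at once. In particular, the description of all Kirwan polytopes cannot be reduced to the K\"ahler case.

Tolman's obstruction uses only the action of $T$, whereas those of \cite{Wo3,CPS} use all of $K$. Woodward compared the two in \cite{Wo3} for a class of $\mathrm{SO}(5)$-manifolds. O.~Goertsches, Van Steirteghem and N.~Wardenski proved in \cite{GVW} that a multiplicity free $\Uni(2)$-manifold with trivial principal isotropy group is $\Uni(2)$-K\"ahler as soon as it is $T$-K\"ahler. In Theorem~\ref{thm:ranktwo} we prove this equivalence for the transversal multiplicity free manifolds of full rank of all groups of rank two. In Theorem~\ref{thm:counter} we show that it fails in complexity one.

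These results fall short of a classification. We do not determine all K\"ahler polytopes, and we do not know whether every $T$-K\"ahler multiplicity free manifold is $K$-K\"ahler.

Section~\ref{sec:basics} collects the known results that we use. Section~\ref{sec:polytope} contains the proof of the main theorem. It combines two observations: a single tangent cone of the polytope can force a torus into the generic stabilizer of the complexified group, and in the K\"ahler case this torus determines the directions of certain facets, however far away they are. Section~\ref{sec:torus} deals with the comparison between $T$ and $K$.

\subsection*{Notation}
We write $G=K^\CC$, and $\Lambda\subseteq\ft^*$ for the weight lattice. A root $\alpha$ has coroot $\alpha^\vee$ and reflection $s_\alpha$. The coroot is \emph{indivisible} if it takes the value $1$ on $\Lambda$. The projection of $\Phi$ to $\ft^*$ is $\Phi_T$. The irreducible module of highest weight $\kappa$ is $V(\kappa)$. We normalize signs so that the momentum map of a unitary module sends a unit highest weight vector to its weight; none of our results depends on this choice.

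\section{Basic material on Hamiltonian and K\"ahler manifolds}\label{sec:basics}

\subsection{The local structure of Kirwan polytopes}
We use the symplectic cross-section theorem \cite[\S26]{GS2} freely, together with the next two results.

\begin{theorem}[{Sjamaar \cite[Theorem 6.5]{Sj2}}]\label{thm:sjamaar}
Let $M$ be a compact connected Hamiltonian $K$-manifold and let $x\in M$ with $b=\Phi(x)\in\ft^*_+$. Put $L=K_b$ and $H=K_x$, and let $V$ be the symplectic slice at $x$. Then the cone generated by $\Pc(M)-b$ is the intersection of the positive chamber of $L$ with the momentum image of $L\times_H((\fl/\fh)^*\times V)$.
\end{theorem}

\begin{theorem}[{Knop \cite[Theorem 11.2]{Kn1}, see also \cite{Kn2}}]\label{thm:knop}
Let $\Pc\subseteq\ft^*_+$ be a convex polytope and $\Xi\subseteq\Lambda$ a sublattice. Suppose that for each vertex $b$ of $\Pc$ there is a smooth affine spherical $K_b^\CC$-variety whose weight monoid generates the group $\Xi$ and the cone $\RR_{\ge0}(\Pc-b)$. Then $\Pc$ is the Kirwan polytope of a compact connected multiplicity free $K$-manifold.
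\end{theorem}

\subsection{Complexified actions}
Let $X$ be a compact connected $K$-K\"ahler manifold, with a fixed invariant complex structure. The action of $K$ extends to a holomorphic action of $G$.

\begin{proposition}\label{prop:facts}
The following hold.
\begin{enumerate}[(a)]
\item\label{f:lin} Every $K$-fixed point $x$ has a $G$-stable open neighborhood that is equivariantly biholomorphic to a $G$-stable open neighborhood of $0$ in $T_xX$.
\item\label{f:atiyah} The image under $\Phi_T$ of the closure of a $T^\CC$-orbit is a convex polytope. The orbits of dimension $j$ in this closure correspond bijectively, through $\Phi_T$, to the open faces of dimension $j$.
\item\label{f:kirwan} Fix an invariant inner product on $\fk^*$, and suppose that the point $\beta$ of $\Pc(X)$ closest to $0$ lies in the interior of $\ft^*_+$. Then there are a dense open $G$-stable subset $S\subseteq X$, a Borel subgroup $B\supseteq T^\CC$ and a $G$-equivariant map $\pi\colon S\to G/B$ such that $\overline{T^\CC x}$ meets $\Phi^{-1}(\beta)$ for every $x\in\pi^{-1}(eB)$.
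\end{enumerate}
\end{proposition}

\begin{proof}
Part \ref{f:lin} is the holomorphic slice theorem \cite[\S1]{Sj1} at a fixed point, and part \ref{f:atiyah} is \cite[Theorem 2]{At}. In part \ref{f:kirwan}, $S$ is the open stratum of $\|\Phi\|^2$. In the notation of \cite[\S6]{Ki2} it equals $G\times_BY_\beta^{\min}$. A point of $Y_\beta^{\min}$ flows to $Z_\beta^{\min}$ under a one-parameter subgroup of $T^\CC$, and the $T^\CC$-orbit closure of a point of $Z^{\min}_\beta$ meets $\Phi^{-1}(\beta)$.
\end{proof}

A cross-section of $X$ need not be a complex submanifold. It is nevertheless K\"ahler, by a reduction argument familiar from symplectic implosion \cite{GJS}.

\begin{lemma}\label{lem:cross}
Let $a\in\ft^*_+$ and $L=K_a$. There is an $L$-stable neighborhood $U$ of $a$ in $\fl^*$ with the following property: if $\Pc\subseteq U\cap\ft^*_+$ is a K\"ahler polytope for $K$, then it is a K\"ahler polytope for $L$.
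\end{lemma}

\begin{proof}
For a small ball $U$ around $a$, the subset $K\times U$ of $T^*K$ is a Hamiltonian $K\times L$-manifold. We first show that, after shrinking $U$, it has an invariant compatible complex structure.

Write the coadjoint orbit $(Ka,\omega_a)$, with its K\"ahler structure, as $G/L^\CC R$, where $R$ is the unipotent radical of a parabolic subgroup. Let $\mathrm{pr}\colon G/R\to Ka$ be the projection. The group $K\times L$ acts holomorphically on $G/R=K\times_LL^\CC$ and preserves the function $\varphi(k\exp(i\xi)R)=\|\xi\|^2$, where $\xi\in\fl$. This function vanishes to second order on $K\subseteq G/R$. Along $K$, its Levi form is semipositive, and positive on the fibers of $\mathrm{pr}$. Hence $\mathrm{pr}^*\omega_a+i\partial\bar\partial\varphi$ is K\"ahler near $K$. Its restriction to $K$ is $\mathrm{pr}^*\omega_a$, so $K$ is coisotropic. The equivariant coisotropic neighborhood theorem identifies a neighborhood of $K$ with a neighborhood of $K\times\{a\}$ in $K\times U$, as required.

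Now let $X$ be a compact connected $K$-K\"ahler manifold with polytope $\Pc$. Then $X=K\times_L\Phi^{-1}(U)$. The $L$-manifold $\Phi^{-1}(U)$ is compact and has polytope $\Pc$, and it is connected because $K/L$ is simply connected. It is the reduction at $0$, by the free action of $K$, of the product of $X$ with the opposite of $K\times U$. By K\"ahler reduction \cite{GS1}, it is $L$-K\"ahler.
\end{proof}

\section{A Kirwan polytope that is not K\"ahler}\label{sec:polytope}

Throughout this section, $K$ has rank at least three and $\alpha$ is a simple root with indivisible coroot. Such a root exists whenever $K$ has a simple factor of rank at least two, since then $\<\beta,\alpha^\vee\>=-1$ for some simple roots $\alpha,\beta$. Let $L\supseteq T$ be the connected subgroup with roots $\pm\alpha$. Its commutator subgroup is $\SU(2)$.

\subsection{The polytope}
Choose $\chi_1,\chi_2\in\Lambda$ with $\<\chi_i,\alpha^\vee\>=1$ such that $\alpha,\chi_1,\chi_2$ are linearly independent, and put $\chi_3=\chi_1+\chi_2-\alpha$. Let $\Xi$ be the lattice with basis $\chi_1,\chi_2,\chi_3$, and let $t_1,t_2,t_3$ be the corresponding coordinates on its real span $\Xi_\RR$. Then
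\begin{equation}\label{eq:coords}
\alpha=(1,1,-1),\qquad \alpha^\vee|_{\Xi_\RR}=t_1+t_2,\qquad t_1\circ s_\alpha=-t_2,\qquad t_2\circ s_\alpha=-t_1.
\end{equation}
We consider the triangular prism
\[
Q=\{t_1,t_2,t_3\ge0,\quad t_2+t_3\le1,\quad t_1\le2+t_2-t_3\}\subseteq\Xi_\RR .
\]
Fix $a\in\ft^*_+$ with $K_a=L$. The proof of the following theorem is given after Lemma~\ref{lem:rigid}.

\begin{theorem}\label{thm:main}
For all sufficiently small $\varepsilon>0$, the polytope $\Pc=a+\varepsilon Q$ is the Kirwan polytope of a compact connected Hamiltonian $K$-manifold, but not of any compact connected $K$-K\"ahler manifold.
\end{theorem}

\begin{example}
Let $K=\SU(2)\times\Uni(1)^2$, with coordinates $(\lambda,x,y)$ on $\ft^*$, where $\lambda=\alpha^\vee$. As $K=L$, we may take $a=0$ and, after rescaling, $\varepsilon=1$. With $\chi_1=(1,1,0)$ and $\chi_2=(1,0,1)$, the polytope is
\[
\{\,|x-y|\le\lambda\le x+y,\quad y\le1,\quad 3x-y-4\le\lambda\,\}.
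\]
Its facet $y=1$ is a trapezoid of the kind used by Woodward in \cite{Wo2}. It is the vertex $0$ that makes the obstruction independent of the manifold.
\end{example}

\begin{lemma}\label{lem:exists}
For small $\varepsilon>0$, the pair $(\Pc,\Xi)$ satisfies the hypotheses of Theorem~\ref{thm:knop}.
\end{lemma}

\begin{proof}
The vertices of $Q$ and the primitive vectors along their edges are as follows.
\[
\begin{array}{c|c}
\text{vertex}&\text{edge vectors}\\ \hline
(0,0,0)&(1,0,0),\ (0,1,0),\ (0,0,1)\\
(0,0,1)&(1,0,0),\ (0,1,-1),\ (0,0,-1)\\
(0,1,0)&(1,0,0),\ (0,-1,0),\ (0,-1,1)\\
(2,0,0)&(-1,0,0),\ (1,1,0),\ (-1,0,1)\\
(1,0,1)&(-1,0,0),\ (1,0,-1),\ (2,1,-1)\\
(3,1,0)&(-1,0,0),\ (-1,-1,0),\ (-2,-1,1)
\end{array}
\]
Each triple is a basis of $\Xi$. For small $\varepsilon$ we have $\Pc\subseteq\ft^*_+$, and the last four vertices lie in the interior of the chamber. There we take a three-dimensional $T^\CC$-module.

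The first two vertices have stabilizer $L$. Let $V_1=V(\chi_1)$ and $V_2=V(\chi_2)$, which are two-dimensional $L$-modules. By the Clebsch--Gordan formula, the coordinate ring of $V_1^*\oplus V_2^*$ is multiplicity free, with weight monoid generated by $\chi_1,\chi_2,\chi_3$. This settles the first vertex.

The coordinate ring of the smooth quadric $\{(v,\phi)\in V_1\times V_1^*:\phi(v)=1\}$ is the sum of the modules $V(i\chi_1+j(\alpha-\chi_1))$ with $i,j\ge0$. Since $\alpha-\chi_1=\chi_2-\chi_3$, the product of this quadric with a line whose coordinate has weight $-\chi_3$ settles the second vertex.
\end{proof}

\subsection{Generic stabilizers and facets}
The next proposition is the global part of the argument. It makes no assumption on the dimension of $X$.

\begin{proposition}\label{prop:facet}
Let $X$ be a compact connected $L$-K\"ahler manifold and $H\subseteq T$ a subtorus. Assume that each point of some nonempty open subset $\Omega\subseteq X$ is fixed by an $L^\CC$-conjugate of $H^\CC$. Assume also that $\alpha$ is parallel to the affine span of $\Pc(X)$. Let $F$ be a facet of $\Pc(X)$, not contained in the wall, whose inward normal is positive on $\alpha$. Then $F$ lies in a translate of $\fh^\perp$ or of $s_\alpha(\fh^\perp)$ in $\ft^*$.
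\end{proposition}

\begin{proof}
Fix an invariant inner product on $\fl^*$, and represent the inward normal of $F$ by $\nu\in\ft^*$. Thus $(\nu,\alpha)>0$. Let $b\in F$ be any point off the wall and put $c=(b,\alpha)/(\nu,\alpha)>0$. Since $b-c\nu$ is orthogonal to $\alpha$, it is fixed by $L$. So $\Phi-(b-c\nu)$ is another momentum map for $X$. For $y\in\Pc(X)$ we have $(y-b,\nu)\ge0$, and hence $\|y-b+c\nu\|\ge\|c\nu\|$. The point of the shifted polytope closest to $0$ is therefore $c\nu$, which lies in the interior of the chamber of $L$.

Apply Proposition~\ref{prop:facts}\ref{f:kirwan} to the shifted momentum map. As $S$ is dense, it contains a point $x$ of $\Omega$. After translating by $L^\CC$, we may assume that $\pi(x)=eB$. Then $x$ is fixed by a conjugate $H'$ of $H^\CC$, and $H'\subseteq B$ because $\pi$ is equivariant. After a further translation by $B$, we have $H'\subseteq T^\CC$. Conjugate subtori of $T^\CC$ are conjugate under the Weyl group, so $H'$ is $H^\CC$ or $s_\alpha(H)^\CC$. Now $H'$ fixes every point of $\overline{T^\CC x}$, and this closure meets $\Phi^{-1}(b)$. It follows that
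\[
b\in\Phi_T\big(X^H\big)\cup\Phi_T\big(X^{s_\alpha(H)}\big).
\]
The two fixed sets have finitely many components. The right-hand side therefore lies in a finite union of translates of $\fh^\perp$ and $s_\alpha(\fh^\perp)$, which does not depend on $b$. One of these translates contains $F$.
\end{proof}

\subsection{A cone that determines the generic stabilizer}

\begin{lemma}\label{lem:rigid}
Let $V$ be a unitary $L$-module whose momentum image meets the chamber of $L$ in the cone $C=\{t_1,t_2,t_3\ge0\}\subseteq\Xi_\RR$. Then
\[
V\cong V(\chi_1)\oplus V(\chi_2)\oplus V_0,
\]
where $V_0$ is a sum of characters lying in $\RR\chi_3$.
\end{lemma}

\begin{proof}
Decompose $V$ into orthogonal irreducible summands. The highest weight $\kappa$ of each summand belongs to $C$. The function $t_2+t_3$ vanishes on $\alpha$, so it is the restriction of a central element of $\fl$. The corresponding component of the momentum map is $\sum(t_2+t_3)(\kappa)\|v_\kappa\|^2$, where $v_\kappa$ runs over the components of a vector $v$. A vector with momentum $\chi_1$ therefore has components only in summands with $\kappa\in\RR_{\ge0}\chi_1$. Thus there is a summand $V(k\chi_1)$ with $k>0$, and $k=\<k\chi_1,\alpha^\vee\>$ is an integer.

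If $k\ge2$, the sum of a unit highest and a unit lowest weight vector of this summand has momentum $2k\chi_1-k\alpha$. This point lies on the wall and has $t_2=-k<0$, which is impossible. Hence $V(\chi_1)$ is a summand. By symmetry, so is $V(\chi_2)$.

Let $V(\kappa)$ be any further summand. Add a unit highest weight vector of $V(\chi_1)$ to a lowest weight vector of $V(\kappa)$ of norm $\sqrt\delta$. The momentum of the sum is $\chi_1+\delta s_\alpha(\kappa)$. For small $\delta>0$ it is dominant, so it belongs to $C$. By \eqref{eq:coords}, its coordinate $t_2$ is $-\delta t_1(\kappa)$. Hence $t_1(\kappa)=0$. By symmetry $t_2(\kappa)=0$, so $\kappa\in\RR\chi_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Lemma~\ref{lem:exists} and Theorem~\ref{thm:knop}. Take $\varepsilon$ so small that $\Pc$ also lies in the set $U$ of Lemma~\ref{lem:cross}, and suppose that $\Pc$ is K\"ahler for $K$. Then it is K\"ahler for $L$. Subtracting $a$ from the momentum map and rescaling, we obtain a compact connected $L$-K\"ahler manifold $X$ with $\Pc(X)=Q$.

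The function $t_1+t_2+2t_3$ vanishes on $\alpha$ and is positive on $Q\setminus\{0\}$. Therefore $\Phi^{-1}(0)$ is the minimum set of a central component of $\Phi$, and so it is an $L$-stable symplectic submanifold. As $\Phi$ is constant on it, $L$ acts on it trivially. Let $V$ be the tangent space of $X$ at one of its points. By Theorem~\ref{thm:sjamaar}, Lemma~\ref{lem:rigid} applies to $V$.

Let $H$ be the identity component of $\ker\chi_1\cap\ker\chi_3\subseteq T$. Identify $V(\chi_1)$ and $V(\chi_2)$ with $\CC^2$ as $\mathrm{SL}(2)$-modules, and let $(v_1,v_2,v_0)\in V$ be a vector with $v_1,v_2$ linearly independent. An element of $\mathrm{SL}(2)$ moves $v_1$ to a highest and $v_2$ to a lowest weight vector. Their weights are $\chi_1$ and $\chi_2-\alpha=\chi_3-\chi_1$, and the weights of $V_0$ lie in $\RR\chi_3$. The resulting vector is thus fixed by $H^\CC$. Such triples form a dense open subset of $V$. By Proposition~\ref{prop:facts}\ref{f:lin}, the manifold $X$ and the torus $H$ satisfy the assumptions of Proposition~\ref{prop:facet}.

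Let $F$ be the facet $t_1=2+t_2-t_3$ of $Q$. It does not meet the wall, and its inward normal $-t_1+t_2-t_3$ takes the value $1$ on $\alpha$. On the other hand,
\[
\fh^\perp=\{t_2=0\}\subseteq\Xi_\RR\qquad\text{and}\qquad s_\alpha(\fh^\perp)=\{t_1=0\}\subseteq\Xi_\RR.
\]
Neither plane is parallel to $F$. This contradicts Proposition~\ref{prop:facet}.
\end{proof}

\begin{remark}
The second part of the proof uses only the tangent cone of $Q$ at $0$. It shows that a K\"ahler polytope for $L$ with this tangent cone has exactly two facets whose inward normal is positive on $\alpha$, namely $t_1=0$ and $t_2=0$. For multiplicity free manifolds, this is the condition that \cite[Definition 7.13]{CPS} attaches to the spherical root $\alpha$.
\end{remark}

\section{K\"ahler structures invariant under a maximal torus}\label{sec:torus}

\subsection{Transversal multiplicity free manifolds of rank two}
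In this subsection, $K$ has rank two and $M$ is a compact connected multiplicity free $K$-manifold whose Kirwan polytope $\Pc$ has dimension two. We assume that $M$ is \emph{transversal} in the sense of \cite{Wo1}: for every $x\in M$, the stabilizer of $x$ in the commutator subgroup of $K_{\Phi(x)}$ is finite. Let $\Xi$ be the weight lattice of $M$. For an edge $F$ of $\Pc$, let $\rho_F\in\operatorname{Hom}(\Xi,\ZZ)$ be its primitive inward normal.

\begin{theorem}\label{thm:ranktwo}
The following assertions are equivalent.
\begin{enumerate}
\item $M$ is $K$-K\"ahler.
\item $M$ is $T$-K\"ahler.
\item If $\Pc$ meets the wall of a simple root $\alpha$, then every edge $F$ with $\<\rho_F,\alpha\>>0$ meets this wall.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) is essentially contained in \cite{Wo3} and \cite[\S7.3]{CPS}. Our contribution is the implication $(2)\Rightarrow(3)$, which we prove by Tolman's method of orbit closures \cite{To}.

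The preimage under $\Phi$ of the open chamber is a four-dimensional toric manifold for a finite quotient of $T$, with lattice $\Xi$. By transversality, $T$-fixed points have regular momentum. They are therefore isolated, and they are the Weyl group translates of the points lying over vertices of $\Pc$ in the open chamber. The weights at the point over such a vertex are its two primitive edge vectors and the negative roots.

The behavior at the walls is known from \cite{Wo1}. We include a proof, because we allow finite principal isotropy groups.

\begin{lemma}\label{lem:wall}
Suppose that $\Pc$ meets the wall of a simple root $\alpha$. Then the intersection is a vertex $v_\alpha$, which lies on no other wall, and $\alpha\in\Xi$. The normals $\rho_\pm$ of the two edges at $v_\alpha$ satisfy $\<\rho_\pm,\alpha\>=1$ and $\rho_++\rho_-=\alpha^\vee|_\Xi$.
\end{lemma}

\begin{proof}
Let $\Phi(x)=v\in\Pc$ lie on the wall, and put $L=K_v$ and $H=K_x$. The cross-section at $v$ has dimension $\dim L+2$. It contains the isotropic orbit $Lx$, whose dimension is at least $\dim[L,L]$. This excludes $L=K$ semisimple. So $L$ has roots $\pm\alpha$, the orbit $Lx$ is Lagrangian, and $\fh$ is a line not contained in $[\fl,\fl]$. The local model is $T^*(L/H)$.

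The line $\fh$ is not central in $\fl$, because the principal isotropy group is finite. The group $H$ centralizes $\fh$, because $\fh$ injects into $\fl/[\fl,\fl]$. We may therefore assume $H\subseteq T$. The characters of $T$ that are trivial on $H$ form a group $\ZZ\chi$, with $\chi\notin\RR\alpha$ and $d=\<\chi,\alpha^\vee\>>0$.

The principal isotropy group of the model is $H\cap\ker\alpha$, so $\Xi=\ZZ\chi\oplus\ZZ\alpha$. Its momentum image $L\cdot(\fl/\fh)^*$ meets the chamber in
\[
\{t\chi+s\alpha: s\ge0,\ s+dt\ge0\}.
\]
The lemma follows from Theorem~\ref{thm:sjamaar}, with $\rho_+=s$ and $\rho_-=s+dt$.
\end{proof}

We now suppose that (3) fails for $\alpha$, and fix some notation. Put $v=v_\alpha$. The edges with $\<\rho_F,\alpha\>>0$ form a connected chain. So there is a vertex $u$ adjacent to $v$ such that the normals of both edges at $u$ are positive on $\alpha$. This vertex lies in the open chamber. Otherwise it would be $v_\beta$ for the other simple root $\beta$, and the sum of the two normals would be $\beta^\vee$, which is not positive on $\alpha$.

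Let $e,f$ be the primitive edge vectors at $u$, with $e$ pointing to $v$. Then $\alpha$ is a combination of $e$ and $f$ with positive coefficients. Hence there is a cocharacter $\zeta$ with
\[
\<\alpha,\zeta\>=0,\qquad\<e,\zeta\>>0,\qquad\<f,\zeta\><0.
\]
Let $p$ be the point over $u$, and let $\Pi$ be the family of weights at $p$ that are positive on $\zeta$. It consists of $e$ and an $s_\alpha$-stable set of negative roots. For $w\in\Pi$, let $Y_w$ be the component through $p$ of the fixed set of the circle $(\ker w)^\circ$.

\begin{lemma}\label{lem:long}
Let $w\in\Pi$, and let $q\in Y_w$ be a $T$-fixed point with $\Phi(q)\in u+\RR_{>0}w$.
\begin{enumerate}[(a)]
\item If $w\in\RR_{>0}e$, then $v$ lies in the open segment from $u$ to $\Phi(q)$.
\item Otherwise $w=-\gamma$ for a positive root $\gamma$, and $s_\gamma(u)$ lies in the closed segment from $u$ to $\Phi(q)$.
\end{enumerate}
\end{lemma}

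\begin{proof}
The weights of $Y_w$ at $p$ are at most one edge vector and at most one negative root. If only a root $-\gamma$ occurs, then $Y_w$ is a sphere with poles over $u$ and $s_\gamma(u)$. If only an edge vector occurs, it is $e$, and $Y_w$ is a sphere whose image contains $[u,v]$. Its other pole is not over $v$, since $v$ is singular.

Suppose that a root $-\gamma$ and an edge vector both occur. Then $Y_w$ is a four-dimensional Hamiltonian manifold for the centralizer of the circle, a group with roots $\pm\gamma$. Its Kirwan polytope in the half-plane $\gamma^\vee\ge0$ is a segment $I\subseteq u+\RR\gamma$ that contains the corresponding edge of $\Pc$. By Theorem~\ref{thm:sjamaar}, every $T$-fixed point of $Y_w$ lies over an endpoint of $I$ or of $s_\gamma(I)$. In particular, $u$ is an endpoint of $I$.

If the edge vector is $e$, then all the other endpoints lie at or beyond $v$, and again $\Phi(q)\ne v$. If it is $f$, then $f$ is a negative multiple of $w$. In this case $\Phi(q)\in s_\gamma(I)$, and this segment starts at $s_\gamma(u)$ and points away from $u$.
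\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}]
The implication $(1)\Rightarrow(2)$ is trivial.

$(3)\Rightarrow(1)$. By \cite[Theorem 7.16]{CPS}, $M$ is $K$-K\"ahler if $(\Xi,\Pc,\Sigma)$ is a smooth $\RR$-momentum triple for some set $\Sigma$ of spherical roots. Let $\Sigma$ be the set of simple roots whose wall meets $\Pc$. We check \cite[Definitions 7.13--7.15]{CPS}.

Let $\alpha\in\Sigma$. By Lemma~\ref{lem:wall}, it is primitive in $\Xi$. Luna's axiom (S) holds because no simple coroot vanishes on $\Xi$. By (3), the only edges whose normal is positive on $\alpha$ are the two edges at $v_\alpha$. Their normals take the value $1$ on $\alpha$, and $s_\alpha$ exchanges the lines that they span. So $\alpha$ is $\RR$-compatible. If one of these two normals is positive on another root $\beta\in\Sigma$, then by (3) it is one of the normals at $v_\beta$, and its value on $\beta$ is $1$. So $\Sigma$ is $\RR$-admissible.

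Finally, $v_\alpha$ is not an orbit vertex, since $\alpha$ is positive on the interior of its normal cone. All orbit vertices thus lie in the open chamber, where the two normals form a lattice basis. By \cite[Remark 6.10]{CPS}, the triple is smooth.

$(2)\Rightarrow(3)$. Suppose that $M$ is $T$-K\"ahler and that (3) fails, and keep the notation introduced above. We first construct a $T^\CC$-orbit, and then show that its polygon cannot exist.

The only weight at $p$ that vanishes on $\zeta$ is $-\alpha$. The component $C$ through $p$ of the fixed set of $\zeta$ is therefore a sphere, whose other pole $p'$ lies over $s_\alpha(u)$. The weights at $p'$ are the reflections of those at $p$. Let $c$ and $z$ be the numbers of roots in $\Pi$ on which $\alpha^\vee$ is negative and zero, respectively; here $e$ is counted separately, even if it happens to be a root. Since $\<e,\alpha^\vee\><0$, the family $\Pi$ has $2c+z+1$ members, and $\alpha^\vee$ is negative on $c+1$ of them.

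Fix $o\in C\setminus\{p,p'\}$ and let
\[
D=\{x\in M:\lim_{\tau\to0}\zeta(\tau)x=o\}.
\]
Proposition~\ref{prop:facts}\ref{f:lin}, applied to $T$, gives $T^\CC$-stable linear charts around $p$ and $p'$. Both contain $o$, and hence $D$. In the first chart, $D$ is the affine space through $o$ spanned by the coordinate axes of weights $w\in\Pi$. In the second, it is spanned by those of weights $s_\alpha(w)$.

Let $A\subseteq D$ be spanned, in the first chart, by the axes with $\<w,\alpha^\vee\><0$. Let $A'\subseteq D$ be spanned, in the second chart, by the axes of weight $s_\alpha(w)$ with $\<w,\alpha^\vee\>\le0$. These are complex submanifolds through $o$, and
\[
\dim A+\dim A'=(c+1)+(c+z+1)>\dim D.
\]
So $A\cap A'$ contains a point $x\ne o$.

By Proposition~\ref{prop:facts}\ref{f:atiyah}, $\Delta=\Phi_T(\overline{T^\CC x})$ is a convex polygon. In each chart, the weights of the nonzero coordinates of $x$ span a strictly convex cone, whose two rays correspond to the one-dimensional orbits in $\overline{T^\CC x}$ that end at the center of the chart. It follows that $\Delta$ has three consecutive edges, with vertices
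\[
s_\alpha(a'),\quad s_\alpha(u),\quad u,\quad a.
\]
Here $a\in u+\RR_{>0}w$ and $a'\in u+\RR_{>0}w'$ are images of $T$-fixed points of $Y_w$ and $Y_{w'}$, for some $w,w'\in\Pi$ with $\<w,\alpha^\vee\><0$ and $\<w',\alpha^\vee\>\le0$.

Lemma~\ref{lem:long} gives $\<a,\alpha^\vee\><0$. This is clear in case (a). In case (b) we have $\<\gamma,\alpha^\vee\>>0$ and $\gamma\ne\alpha$, so $s_\gamma(\alpha^\vee)$ is a negative coroot and $\<s_\gamma(u),\alpha^\vee\><0$.

If $\<w',\alpha^\vee\><0$, then likewise $\<a',\alpha^\vee\><0$. The signs of $\alpha^\vee$ at the four vertices are then $+,-,+,-$, which is impossible for a convex polygon.

Therefore $w'=-\delta$ for a positive root $\delta$ orthogonal to $\alpha$. By Lemma~\ref{lem:long}, $\Delta$ contains $s_\alpha s_\delta(u)=-u$. Moreover, the edge from $s_\alpha(u)$ to $s_\alpha(a')$ is parallel to the wall of $\alpha$, so
\begin{equation}\label{eq:bound}
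\<y,\alpha^\vee\>\ge-\<u,\alpha^\vee\>\quad\text{for all }y\in\Delta.
\end{equation}

Suppose that $w\in\RR_{>0}e$. Then $v$ lies on the boundary of $\Delta$. As $\zeta$ is a negative multiple of $\delta^\vee$, we have $0<\<v,\delta^\vee\><\<u,\delta^\vee\>$. So $v$ lies strictly between $0$ and $\frac12(u+s_\alpha(u))$. These two points are midpoints of two sides of the triangle with vertices $u$, $s_\alpha(u)$ and $-u$, which is contained in $\Delta$. Thus $v$ is an interior point of $\Delta$, a contradiction.

Suppose finally that $w=-\gamma$ is not a multiple of $e$, so that $s_\gamma(u)\in\Delta$. The existence of both $\gamma$ and $\delta$ shows that the root system has type $\mathsf B_2$ or $\mathsf G_2$. The two simple roots $\alpha,\beta$ therefore have different lengths. The positive coroot $-s_\gamma(\alpha^\vee)$ is then neither $\alpha^\vee$ nor $\beta^\vee$, so it equals $i\alpha^\vee+j\beta^\vee$ with $i,j\ge1$. Hence $\<s_\gamma(u),\alpha^\vee\><-\<u,\alpha^\vee\>$, contradicting \eqref{eq:bound}.
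\end{proof}

\subsection{A counterexample of complexity one}
Recall that a Hamiltonian manifold has complexity one if its generic reduced spaces are real surfaces. As in the work of Goertsches, Konstantis and Zoller on torus actions \cite{GKZ}, our example is a projective bundle with small fibers.

\begin{theorem}\label{thm:counter}
There is a compact connected eight-dimensional Hamiltonian $\Uni(2)$-manifold of complexity one that is $T$-K\"ahler but not $\Uni(2)$-K\"ahler.
\end{theorem}

\begin{proof}
Let $K=\Uni(2)$ act on $\PP^2=\CC^2\cup\ell_\infty$, and by conjugation on $W=\mathfrak{sl}(2,\CC)$. Linearize $\Oh(1)$ so that a section $s$ with divisor $\ell_\infty$ is invariant.

Given a smooth map $n\colon\PP^1\to\PP(W)$, we view it as a line subbundle of the trivial bundle $W$ over $\PP^2\setminus\{0\}$. Let $E(n)$ be the bundle that equals $W$ over $\CC^2$ and $n^\perp\oplus(n\otimes\Oh(1))$ over $\PP^2\setminus\{0\}$. The two pieces are glued by the identity on $n^\perp$ and by multiplication with $s$ on $n$.

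For a unit vector $(z_1,z_2)$ and $\tau\in[0,1]$, let $n_\tau([z_1:z_2])$ be the line spanned by
\[
\begin{pmatrix}h+i\tau&(1-\tau)z_1\bar z_2\\(1-\tau)\bar z_1z_2&-h-i\tau\end{pmatrix},
\qquad h=\tfrac12(|z_1|^2-|z_2|^2).
\]
This matrix never vanishes. All the maps $n_\tau$ are $T$-equivariant, $n_0$ is $K$-equivariant, and $n_1$ is constant. Hence $E=E(n_0)$ is a smooth $K$-equivariant bundle, and it is $T$-equivariantly isomorphic to the holomorphic bundle $E(n_1)=n_1^\perp\oplus\Oh(1)$.

Let $\pi\colon M=\PP(E)\to\PP^2$ be the bundle of lines. Fix a $K$-invariant Hermitian metric on $E$. A unitary connection $\nabla$ determines a closed form $\Omega_\nabla$ on $M$, the Chern form of the dual tautological bundle, which is the Fubini--Study form on the fibers. Let $\nabla_t$ be the segment from a $K$-invariant connection $\nabla_0$ to the Chern connection $\nabla_1$ of the holomorphic structure just found. For small $\varepsilon>0$, the forms
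\[
\omega_t=\pi^*\omega_{\PP^2}+\varepsilon\,\Omega_{\nabla_t},\qquad 0\le t\le1,
\]
are symplectic, $T$-invariant and cohomologous. The form $\omega_1$ is K\"ahler, so $(M,\omega_0)$ is $T$-K\"ahler by the equivariant Moser theorem. The form $\omega_0$ is $K$-invariant, and the action is Hamiltonian because $M$ is simply connected. Generic stabilizers are finite, so generic reduced spaces have dimension $8-4-2=2$.

The center of $K$ has three fixed components. The fiber $Z_0=\PP(W)$ over $0$ is the minimum, and $\PP(n_0^\perp)|_{\ell_\infty}$ is the maximum. The third is $Z_1=\PP(n_0\otimes\Oh(1))|_{\ell_\infty}$. It is a single $K$-orbit, and its normal weights are $(-1,1,1)$.

Let $p_1\in Z_1$ be the point over $[1:0]$. Over the closure of the first coordinate axis, the circle $\{\operatorname{diag}(1,t)\}$ acts on $E$ with weights $0,1,-1$. The component of its fixed set through $p_1$ is thus a sphere $Y$, given by the line of weight $0$. It joins $p_1$ to the line $p_0\in Z_0$ of diagonal matrices.

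Suppose that $(M,\omega_0)$ is $K$-K\"ahler. Then $Y$ is a complex curve. Since $Z_1$ has just one negative normal weight, $Y\setminus\{p_0,p_1\}$ is the only orbit of the center of $G$ that flows down from $p_1$. The stabilizer $G_{p_1}$ commutes with the center, so it preserves this orbit and fixes $p_0$. As $G$ preserves the $K$-orbit $Z_1$, we have $G=KG_{p_1}$. It follows that $Gp_0=Kp_0$, so $Kp_0$ is a complex submanifold. But $Kp_0\cong\RR\PP^2$ is not orientable, a contradiction.
\end{proof}

\end{document}
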